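\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent {\sl Proof.}}{$\Box$ \bigskip}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Subquotients of free topological groups over metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quotients of free topological groups over metrizable spaces are known to be the $s$-groups. We determine the quotients of their closed subgroups: in ZFC, these are exactly the $g$-stable groups of Uspenskij. They include every Hausdorff group whose character lies below all weakly inaccessible cardinals, and the metrizable space can be taken to be a sum of convergent sequences. It follows that Arhangel'skii's question of 1981 has a positive answer if and only if there are no $g$-sequential cardinals. The two operations cannot be interchanged: we construct in ZFC a metabelian group of weight $\aleph_1$ which embeds in no $s$-group. We also show that no Tychonoff cube of uncountable weight has a homeomorphism group universal for that weight, and we give a short proof of Sipacheva's theorem on free topological groups of subspaces.
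\end{abstract}

\section{Introduction}

{\bf I. Notation and earlier results.} Topological groups and compact spaces are Hausdorff unless stated otherwise. The unit of a group is $e$, and an embedding of groups is both algebraic and topological. We write $F(X)$ and $A(X)$ for the Graev free and free Abelian topological groups over a Tychonoff space $X$ with basepoint $e$. For a compact space $K$, let $C(K)$ be the Banach space of continuous real functions on $K$, and let $\HH(K)$ be the group of homeomorphisms of $K$ with the compact-open topology. For an infinite cardinal $\lambda$, taken with the discrete topology, put
\[
M_\lambda=\lambda\times(\omega+1).
\]
This sum of $\lambda$ convergent sequences is locally compact and metrizable. Its basepoint is $(0,\omega)$.

A {\it seminorm} on a group is a function $p\geq 0$ with $p(e)=0$, $p(x^{-1})=p(x)$ and $p(xy)\leq p(x)+p(y)$. Every neighborhood of $e$ in a topological group contains the set $\{p<1\}$ for some continuous seminorm $p\leq 1$.

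For a topological group $G$, let $\s(G)$ be the same group with the finest group topology in which all null sequences of $G$ still converge to $e$. One calls $G$ an {\it $s$-group} if $G=\s(G)$. The notion goes back to Noble \cite{Nob}, and in \cite{U3} such groups are called $g$-sequential. We use the following facts from \cite{Gab} and \cite[Proposition 3.1]{U3}.
\begin{enumerate}
\item[(S1)] $G$ is an $s$-group if and only if every sequentially continuous homomorphism on $G$ is continuous, and if and only if every sequentially continuous seminorm on $G$ is continuous.
\item[(S2)] $\s(G)$ is an $s$-group with the same convergent sequences as $G$. Hence a continuous homomorphism $G\to H$ is also continuous as a map $\s(G)\to\s(H)$.
\end{enumerate}

Our starting point is the main theorem of Gabriyelyan's article \cite{Gab}. According to \cite{U3}, its metrizable part also appears in a manuscript of Morris, Nickolas, Pestov and Svetlichny \cite{MNPS}.

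\begin{theorem} \label{tG} {\rm \cite{Gab}}
The groups $F(X)$ and $A(X)$ over a sequential Tychonoff space $X$ are $s$-groups, and so are their quotients. Conversely, every non-discrete $s$-group is a quotient of $F(M)$, and in the Abelian case of $A(M)$, for some metrizable space $M$.
\end{theorem}

Thus quotients alone miss many groups, for instance all non-discrete groups without non-trivial convergent sequences. One may hope to reach them by passing first to a subgroup. Let $\mathfrak{V}$ be the class generated by the free topological groups over metrizable spaces under products, subgroups and quotients. (The Graev and the Markov free groups generate the same class.)

\begin{problem} \label{prA}
{\rm (a) (Arhangel'skii \cite{Arh})} Does $\mathfrak{V}$ contain all topological groups?

{\rm (b) \cite{MNPS}} Is every topological group a quotient of a closed subgroup of $F(M)$ for some metrizable $M$?
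\end{problem}

The closest earlier work is that of Uspenskij \cite{U3}, from which we take the next definition. A {\it continuous submeasure} on a set $I$ is a monotone subadditive function $\mu$ from the set of all subsets of $I$ to $[0,1]$ such that $\mu(A_n)\to 0$ whenever the sets $A_n$ decrease to $\varnothing$.

\begin{defin} {\rm \cite{U3}}
A cardinal $\kappa$ is {\em $g$-sequential} if some non-zero continuous submeasure on $\kappa$ vanishes on all finite sets. A space $X$ is {\em $g$-stable} if, for every family $\{U_i\}_{i\in I}$ of neighborhoods of a point $x_0\in X$, every continuous submeasure $\mu$ on $I$ and every $\e>0$, the set
\begin{equation} \label{eW}
W=\big\{x\in X:\ \mu(\{i\in I: x\notin U_i\})<\e\big\}
\end{equation}
is a neighborhood of $x_0$.
\end{defin}
In \cite{U3} one requires $W$ to be open for all families of open sets. This is the same condition: given $x_0\in W$, discard the sets which miss $x_0$ and decrease $\e$. Real-valued measurable cardinals are $g$-sequential. Every $g$-sequential cardinal $\kappa$ is {\it sequential}, that is, the Cantor cube of weight $\kappa$ carries a discontinuous sequentially continuous real function \cite{U3}. By Mazur's theorem \cite{Maz}, there is then a weakly inaccessible cardinal $\leq\kappa$. In particular, it is consistent with ZFC that $g$-sequential cardinals do not exist.

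Uspenskij proved that $s$-groups are $g$-stable, and that Problem \ref{prA} has a negative answer if a $g$-sequential cardinal exists. Building on \cite{MNPS}, he obtained a positive answer from two assumptions: that there are no sequential cardinals, and that a theorem of Sipacheva \cite{Sip} (Theorem \ref{tS} below) holds. Since doubts had been expressed about the proof of that theorem, he stated the positive direction only as a conditional result. He also left open whether a positive answer to the following question is consistent.

\begin{problem} \label{prG} {\rm \cite{U3}}
Is every topological group a subgroup of an $s$-group?
\end{problem}

{\bf II. Main results.} All our results are proved in ZFC. The principal one extends Theorem \ref{tG} from quotients to subquotients. It shows that Uspenskij's necessary condition is also sufficient.

\begin{theorem} \label{tA}
Let $\kappa$ be an infinite cardinal and let $G$ be a topological group of weight at most $\kappa$. Then conditions {\rm (i)--(v)} are equivalent:
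\begin{enumerate}
\item[{\rm (i)}] $G$ is $g$-stable;
\item[{\rm (ii)}] $G$ is a quotient of a closed subgroup of an $s$-group of cardinality at most $2^\kappa$, and the quotient map has a continuous cross-section;
\item[{\rm (iii)}] $G$ is a quotient of a closed subgroup of $F(M_{2^\kappa})$;
\item[{\rm (iv)}] $G$ is a quotient of a subgroup of $F(X)$ for some sequential Tychonoff space $X$;
\item[{\rm (v)}] $G$ is homeomorphic to a subspace of an $s$-group.
\end{enumerate}
They hold whenever the character of $G$ is not a $g$-sequential cardinal.

If $G$ is Abelian, then $F$ may be replaced by $A$ in {\rm (iii)} and {\rm (iv)}, and the conditions hold if and only if $G$ embeds as a closed subgroup in an Abelian $s$-group.
\end{theorem}

So, if $\kappa$ is not $g$-sequential, {\it every} group of weight at most $\kappa$ is a quotient of a closed subgroup of the single group $F(M_{2^\kappa})$. No space of smaller cardinality can serve here, since $(\mathbb{Z}/2\mathbb{Z})^\kappa$ has $2^\kappa$ elements. We also obtain a complete answer to Problem \ref{prA}.

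\begin{cor} \label{cA}
The class $\mathfrak{V}$ consists exactly of the subgroups of products of $g$-stable groups. Each part of Problem \ref{prA} has a positive answer if and only if there are no $g$-sequential cardinals.
\end{cor}

For free groups no quotient is needed.

\begin{theorem} \label{tF}
For a Tychonoff space $X$, the group $F(X)$ embeds as a closed subgroup in an $s$-group if and only if $X$ is $g$-stable.
\end{theorem}

In general, however, the quotient in Theorem \ref{tA}(ii) is indispensable. The answer to Problem \ref{prG} is negative, whether or not large cardinals exist.

\begin{theorem} \label{tB}
\begin{enumerate}
\item[{\rm (i)}] There is a metabelian topological group of cardinality and weight $\aleph_1$ which embeds in no product of $s$-groups.
\item[{\rm (ii)}] There is a topological group of weight $\aleph_1$ all of whose continuous homomorphisms to $s$-groups are trivial.
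\end{enumerate}
\end{theorem}

Both groups are quotients of closed subgroups of some $F(M)$ with $M$ metrizable, and neither is a subgroup of a quotient of such a group. In (i) the weight cannot be lowered, since metrizable groups are $s$-groups. By Theorem \ref{tA}, the group cannot be Abelian either.

The group $\HH([0,1]^\omega)$ contains all groups of countable weight \cite{U1}. Uspenskij asked whether $\HH([0,1]^\tau)$ contains all groups of weight $\tau$ for uncountable $\tau$, and suggested this as an approach to Problem \ref{prG} (see \cite{U3}, and also \cite{vM}). The answer is negative for every uncountable $\tau$.

\begin{theorem} \label{tC}
There is a metrizable Abelian group of weight $\aleph_1$ which does not embed in $\HH([0,1]^\tau)$ for any cardinal $\tau$.
\end{theorem}

Section \ref{s2} deals with maps from $g$-stable spaces to products of metrizable groups. In Section \ref{s3} we use such products to extend homeomorphisms, and we reprove Sipacheva's theorem on the way. Theorems \ref{tA} and \ref{tF} are proved in Section \ref{s4}, and Theorems \ref{tB} and \ref{tC} in Section \ref{s5}. We end with two questions.

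\section{Basic properties of $g$-stable spaces} \label{s2}

The first two parts of the next lemma are due to Uspenskij \cite[Section 2]{U3}. We include the short proofs.

\begin{lemma} \label{l21}
\begin{enumerate}
\item[{\rm (i)}] Subspaces and continuous open images of $g$-stable spaces are $g$-stable.
\item[{\rm (ii)}] Every $s$-group is $g$-stable.
\item[{\rm (iii)}] A space whose character $\kappa$ is not $g$-sequential is $g$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The construction (\ref{eW}) commutes with taking traces on a subspace and with taking preimages.

(ii) Let $W$ be as in (\ref{eW}) with $x_0=e$. Choose continuous seminorms $p_i$ with $\{p_i<1\}\subseteq U_i$, and put
\[
p(x)=\inf\big\{t>0:\ \mu(\{i: p_i(x)>t\})\leq t\big\}.
\]
Since $\mu$ is monotone and subadditive, $p$ is a seminorm. If $x_n\to e$ and $t>0$, then the sets $\{i: p_i(x_k)>t \mbox{ for some } k\geq n\}$ decrease to $\varnothing$. Hence $p(x_n)\leq t$ for large $n$. By (S1), $p$ is continuous. It remains to note that $W$ contains $\{p<\min(\e,1)\}$.

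(iii) Let $W$ be as in (\ref{eW}), and let $\{O_\xi\}_{\xi<\kappa}$ be a base at $x_0$. Choose $c:I\to\kappa$ with $O_{c(i)}\subseteq U_i$. Then $\nu(A)=\mu(c^{-1}(A))$ is a continuous submeasure on $\kappa$. By continuity, for each $\delta>0$ only finitely many $\xi$ satisfy $\nu(\{\xi\})\geq\delta$. So $D=\{\xi:\nu(\{\xi\})>0\}$ is countable. The continuous submeasure $A\mapsto\nu(A\setminus D)$ vanishes on finite sets, and therefore $\nu(\kappa\setminus D)=0$. Hence $\nu(\kappa\setminus D_0)<\e$ for some finite $D_0\subseteq D$, and $\bigcap_{\xi\in D_0}O_\xi\subseteq W$.
\end{proof}

The next proposition is the only place where $g$-stability is used as a hypothesis. The idea of attaching a submeasure to a seminorm on a product comes from the proof of \cite[Theorem 3.2]{U3}.

\begin{pro} \label{p22}
Let $E=\prod_{i\in I}E_i$ be any product of metrizable groups and let $X$ be a $g$-stable space. Then every continuous map $\psi:X\to E$ is continuous as a map $X\to\s(E)$.
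\end{pro}

\begin{proof}
Fix $x_0\in X$. After a translation we may assume that $\psi(x_0)=e$. Let $p\leq 1$ be a continuous seminorm on $\s(E)$ and let $\e>0$. It suffices to find a neighborhood of $x_0$ on which $p\circ\psi<2\e$.

For $A\subseteq I$ put
\[
E_A=\{y\in E: y_i=e \mbox{ for all } i\notin A\},\qquad \mu(A)=\sup\{p(y):y\in E_A\}.
\]
The function $\mu$ is monotone. It is subadditive because $E_{A\cup B}=E_AE_B$. If the sets $A_n$ decrease to $\varnothing$, then every sequence $y_n\in E_{A_n}$ converges to $e$ in $E$, and hence in $\s(E)$. Thus $\mu(A_n)\to0$, and $\mu$ is a continuous submeasure.

Let $\{O_{i,n}\}_{n\in\omega}$ be a decreasing base at the unit of $E_i$, and put $O_n=\prod_i O_{i,n}$. Every sequence $y_n\in O_n$ converges to $e$ as well. So we can fix $n$ such that $p<\e$ on $O_n$.

Let $U_i=\{x\in X:\psi(x)_i\in O_{i,n}\}$. The set $W$ given by (\ref{eW}) is a neighborhood of $x_0$. Take $x\in W$ and put $A=\{i:x\notin U_i\}$. Then $\psi(x)\in E_AO_n$, whence $p(\psi(x))<\mu(A)+\e<2\e$.
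\end{proof}

\section{An extension of homeomorphisms} \label{s3}

We need two classical results.
\begin{enumerate}
\item[(T)] A topological group of weight at most $\kappa$, where $\kappa$ is infinite, embeds in $\HH(K)$ for some compact space $K$ of weight at most $\kappa$ (Teleman \cite{Tel}; see also \cite{Pes}). Here $K$ is the dual unit ball of a Banach space on which the group acts by isometries. For the bound on the weight see the second proof of \cite[Theorem 2.1]{U2}.
\item[(BG)] A bounded linear surjection between Banach spaces has a continuous, not necessarily linear, right inverse (Bartle and Graves \cite{BG}).
\end{enumerate}

Fix an infinite cardinal $\kappa$ and put
\[
T=(\mathbb{R}/\mathbb{Z})^\kappa,\qquad E=C(T)^\kappa,\qquad \Lambda_\kappa=\s\big(\HH(T\times T)\big).
\]
The space $T\times T$ has cardinality $2^\kappa$ and density at most $\kappa$, so $|\Lambda_\kappa|\leq2^\kappa$. Each $f=(f_i)_{i<\kappa}\in E$ gives a continuous map $\bar f:T\to T$, $\bar f(x)=(f_i(x)+\mathbb{Z})_{i<\kappa}$. Define homeomorphisms of $T\times T$ by
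\[
S(f)(x,y)=(x,\,y+\bar f(x)),\qquad \theta(x,y)=(y,x).
\]
The compact-open topology is the topology of uniform convergence in each coordinate. Hence $S:E\to\HH(T\times T)$ is a continuous homomorphism.

Let $K$ be a compact space of weight at most $\kappa$. We regard $K$ as a subspace of $[0,1/2]^\kappa$, with coordinate functions $\pi_i\in C(K)$, and we regard $[0,1/2]^\kappa$ as a subspace of $T$. Put
\[
\Gamma_K=\big\{\gamma\in\HH(T\times T):\ \gamma(K\times\{0\})=K\times\{0\}\big\}.
\]
Restriction to $K\times\{0\}$ defines a continuous homomorphism $r:\Gamma_K\to\HH(K)$. It remains continuous for the finer topology which $\Gamma_K$ inherits from $\Lambda_\kappa$.

The formula below is Klee's device for extending a single homeomorphism \cite{Kle}. What matters for us is that the extension can be made to depend continuously on the homeomorphism, and that this dependence factors through a product of Banach spaces.

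\begin{pro} \label{p31}
There is a continuous map $\varphi:\HH(K)\to E$ such that the map
\begin{equation} \label{eK}
\sigma(h)=S\big(-\varphi(h^{-1})\big)\circ\theta\circ S\big(\varphi(h)\big)
\end{equation}
has the following properties:
\begin{enumerate}
\item[{\rm (i)}] $\sigma(h)\in\Gamma_K$ and $r(\sigma(h))=h$ for all $h\in\HH(K)$;
\item[{\rm (ii)}] for every $g$-stable subspace $X$ of $\HH(K)$, the restriction $\sigma|_X:X\to\Lambda_\kappa$ is continuous.
\end{enumerate}
\end{pro}

\begin{proof}
The restriction operator $C(T)\to C(K)$ is surjective. By (BG) it has a continuous right inverse $\eta$. Put
\[
\varphi(h)=\big(\eta(\pi_i\circ h)\big)_{i<\kappa}.
\]
Each map $h\mapsto\pi_i\circ h$ from $\HH(K)$ to $C(K)$ is continuous, and so $\varphi$ is continuous. By construction, $\overline{\varphi(h)}$ agrees with $h$ on $K$.

(i) For $x\in K$, the three factors in (\ref{eK}) act successively as follows:
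\[
(x,0)\mapsto(x,h(x))\mapsto(h(x),x)\mapsto\big(h(x),\,x-h^{-1}(h(x))\big)=(h(x),0).
\]

(ii) By Proposition \ref{p22}, the maps $h\mapsto\varphi(h)$ and $h\mapsto-\varphi(h^{-1})$ are continuous from $X$ to $\s(E)$. By (S2), $S$ is continuous from $\s(E)$ to $\Lambda_\kappa$. Since $\Lambda_\kappa$ is a topological group, the assertion follows.
\end{proof}

Part (i) already yields Sipacheva's theorem. The statement is not new and is not used below, but the proof is short enough to settle the doubts recorded in \cite{U3}. It covers Markov free groups too, as one sees by adding an isolated basepoint.

\begin{theorem} \label{tS} {\rm \cite{Sip}}
Let $X\subseteq Y$ be Tychonoff spaces with a common basepoint. Suppose that every bounded continuous pseudometric on $X$ extends to a continuous pseudometric on $Y$. Then the natural homomorphism $j:F(X)\to F(Y)$ is an embedding.
\end{theorem}

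\begin{proof}
First recall why every continuous map $u$ from $X$ to a Banach space extends over $Y$. Extend the pseudometric $\min(1,\|u(x)-u(x')\|)$ to $Y$, and let $q:Y\to Y'$ be the projection onto the associated metric space. Then $u=u'\circ q|_X$, where $u'$ is uniformly continuous on $q(X)$. The map $u'$ extends to the closure of $q(X)$ by completeness, and then to $Y'$ by Dugundji's theorem \cite{Dug}. Working in each coordinate, we see that continuous maps from $X$ to products of Banach spaces extend over $Y$.

By (T), we may assume that $F(X)$ is a subgroup of some $\HH(K)$. Extend the maps $x\mapsto\varphi(x)$ and $x\mapsto\varphi(x^{-1})$ from $X$ to continuous maps $\psi,\psi':Y\to E$. The continuous map
\[
y\mapsto S(-\psi'(y))\circ\theta\circ S(\psi(y))\circ\sigma(e)^{-1}
\]
sends the basepoint to the identity. So it extends to a continuous homomorphism $R:F(Y)\to\HH(T\times T)$. For $x\in X$ we have $R(x)=\sigma(x)\sigma(e)^{-1}\in\Gamma_K$ and $r(R(x))=x$. Hence $R$ maps $j(F(X))$ into $\Gamma_K$, and $r\circ R\circ j$ is the inclusion of $F(X)$ in $\HH(K)$. Thus $j$ has a continuous inverse on its image.
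\end{proof}

\section{Structure of $g$-stable groups} \label{s4}

We need the converse part of Theorem \ref{tG} with an explicit metrizable space.

\begin{lemma} \label{l41}
An $s$-group $P$ of cardinality at most $2^\kappa$, where $\kappa$ is infinite, is a quotient of $F(M_{2^\kappa})$. If $P$ is Abelian, it is a quotient of $A(M_{2^\kappa})$.
\end{lemma}

\begin{proof}
List all null sequences of $P$, with repetitions if necessary, as $(u^\xi_n)_{n\in\omega}$, $\xi<2^\kappa$. The map $M_{2^\kappa}\to P$ given by $(\xi,n)\mapsto u^\xi_n$ and $(\xi,\omega)\mapsto e$ is continuous and onto. Extend it to a continuous homomorphism of the free (Abelian) topological group. The resulting quotient topology on $P$ is a group topology which contains the original one, and every null sequence of $P$ converges to $e$ in it. Since $P=\s(P)$, the two topologies coincide.
\end{proof}

\begin{lemma} \label{l42}
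Every subgroup $\Gamma$ of an $s$-group $\Lambda$ embeds as a closed subgroup in an $s$-group $P$ with $|P|\leq|\Lambda|+\aleph_0$. If $\Lambda$ is Abelian, then $P$ can be taken Abelian.
\end{lemma}

\begin{proof}
Let $P$ be the subgroup of the product $\Lambda^\omega$ formed by the eventually constant sequences whose eventual value lies in $\Gamma$. The constant sequences form a closed subgroup of $P$ which is topologically isomorphic to $\Gamma$.

Let $p$ be a sequentially continuous seminorm on $P$ and let $\e>0$. Put $P_n=\{x\in P:x_k=e\mbox{ for }k<n\}$. Every sequence $y_n\in P_n$ converges to $e$, so $p<\e$ on some $P_n$. Let $\iota_k:\Lambda\to P$ be the embedding onto the $k$th coordinate. By (S1), each seminorm $p\circ\iota_k$ is continuous. Every $x\in P$ belongs to $\iota_0(x_0)\cdots\iota_{n-1}(x_{n-1})P_n$, and therefore
\[
p(x)<\sum_{k<n}p(\iota_k(x_k))+\e .
\]
So $p<2\e$ on a neighborhood of $e$. Hence $p$ is continuous, and $P$ is an $s$-group by (S1).
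\end{proof}

{\it Proof of Theorem} \ref{tA}. (i) $\Rightarrow$ (ii). By (T), we may assume that $G$ is a subgroup of $\HH(K)$, where $K$ has weight at most $\kappa$. Give the group $\Gamma=r^{-1}(G)$ the topology induced from the $s$-group $\Lambda_\kappa$. Then $r:\Gamma\to G$ is a continuous homomorphism. By Proposition \ref{p31}, $\sigma|_G$ is a continuous cross-section of it, and so it is a quotient map. Now apply Lemma \ref{l42} to $\Gamma\subseteq\Lambda_\kappa$.

(ii) $\Rightarrow$ (iii). Let $G$ be a quotient of a closed subgroup $\Gamma$ of an $s$-group $P$ with $|P|\leq2^\kappa$. Lemma \ref{l41} gives a continuous open epimorphism $q:F(M_{2^\kappa})\to P$. The subgroup $q^{-1}(\Gamma)$ is closed. The map $q:q^{-1}(\Gamma)\to\Gamma$ is open because $q(U\cap q^{-1}(\Gamma))=q(U)\cap\Gamma$ for every set $U$. Hence $G$ is a quotient of $q^{-1}(\Gamma)$.

(iii) $\Rightarrow$ (iv) holds because $M_{2^\kappa}$ is metrizable.

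(iv) $\Rightarrow$ (i) follows from Theorem \ref{tG} and Lemma \ref{l21}(i),(ii).

(ii) $\Rightarrow$ (v) holds because a continuous cross-section is a homeomorphism onto its image, and (v) $\Rightarrow$ (i) follows from Lemma \ref{l21}(i),(ii). The assertion about the character is Lemma \ref{l21}(iii).

Now let $G$ be Abelian and $g$-stable. Choose at most $\kappa$ continuous seminorms which generate its topology. They give an embedding of $G$ in a product $Q$ of at most $\kappa$ metrizable Abelian groups, each of which is an image of $G$. Since $|G|\leq 2^\kappa$, we have $|Q|\leq2^\kappa$. By Proposition \ref{p22}, the homomorphism $G\to\s(Q)$ is continuous. It is an embedding, because its composition with the identity map $\s(Q)\to Q$ is one. By Lemma \ref{l42}, $G$ embeds as a closed subgroup in an Abelian $s$-group of cardinality at most $2^\kappa$. The proof of (ii) $\Rightarrow$ (iii) now gives (iii), and hence (iv), with $A$ in place of $F$. Conversely, each of the Abelian conditions implies (i) by Theorem \ref{tG} and Lemma \ref{l21}.
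$\Box$ \bigskip

{\it Proof of Corollary} \ref{cA}. By Theorem \ref{tA}, $\mathfrak{V}$ contains all $g$-stable groups, and hence all subgroups of their products. Conversely, by \cite[Proposition 2.11]{U3}, the topology of a group $G\in\mathfrak{V}$ is the supremum of a family of $g$-stable, possibly non-Hausdorff, group topologies. For each of them, the quotient of $G$ by the closure of $\{e\}$ is Hausdorff, and it is $g$-stable by Lemma \ref{l21}(i). The group $G$ embeds in the product of these quotients.

If there are no $g$-sequential cardinals, Theorem \ref{tA} answers both parts of Problem \ref{prA} positively. If $\kappa$ is $g$-sequential, then the group of all permutations of $\kappa$, with the pointwise topology, is not in $\mathfrak{V}$ \cite[Theorem 2.13]{U3}. So both answers are negative in this case.
$\Box$ \bigskip

{\it Proof of Theorem} \ref{tF}. Since $X$ is a subspace of $F(X)$, the necessity follows from Lemma \ref{l21}. Let $X$ be $g$-stable, and regard $F(X)$ as a subgroup of some $\HH(K)$ by (T). By Proposition \ref{p31}(ii), the map $x\mapsto\sigma(x)\sigma(e)^{-1}$ from $X$ to $\Lambda_\kappa$ is continuous. Extend it to a continuous homomorphism $R:F(X)\to\Lambda_\kappa$. By Proposition \ref{p31}(i), $R$ takes values in $\Gamma_K$, and $r\circ R$ is the inclusion of $F(X)$ in $\HH(K)$. Thus $R$ is an embedding, and Lemma \ref{l42} completes the proof.
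$\Box$

\section{Groups which do not embed in $s$-groups} \label{s5}

Let $V$ be the additive group of all finite rational linear combinations of the characteristic functions $\chi_{[0,\alpha)}$, $\alpha<\omega_1$, defined on $\omega_1$. With the supremum norm, $V$ is a metrizable group of cardinality and weight $\aleph_1$. It contains $\chi_{\{\xi\}}$ for every $\xi<\omega_1$. For a non-empty finite set $a\subseteq\omega_1$ put
\[
z_a=\frac{1}{|a|}\sum_{\alpha\in a}\chi_{[0,\alpha)}\in V.
\]
For a club (closed unbounded set) $C\subseteq\omega_1$ and an integer $n\geq1$ put
\[
Z(C,n)=\{z_a:\ a\subseteq C,\ n\leq|a|<\omega\}.
\]
A countable intersection of clubs is a club. In particular, the sets $Z(C,n)$ form a filter base on $V$.

The next lemma says that, up to an arbitrarily small error, this filter behaves like a countably complete ultrafilter. It is a form of the interlacing argument on $\omega_1$ which Kalton \cite{Kal} used to study uniform embeddings into $\ell_\infty$. Related arguments go back to Pelant; see \cite{PHK}.

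\begin{lemma} \label{l51}
Let $V=\bigcup_{k\in\omega}P_k$ and $n\geq1$. Then there are $k\in\omega$ and a club $C$ such that for every $z\in Z(C,n)$ some $z'\in P_k$ satisfies $\|z-z'\|\leq2/n$.
\end{lemma}

\begin{proof}
For each $n$-element set $b\subseteq\omega_1$ choose $c(b)\in\omega$ with $z_b\in P_{c(b)}$. Define $c(s)$ for $|s|<n$ by downward induction on $|s|$, so that $c(s\cup\{\beta\})=c(s)$ for uncountably many $\beta$. Put $k=c(\varnothing)$.

For $|s|<n$ and $\alpha<\omega_1$, let $\beta(s,\alpha)$ be the least $\beta>\max(s\cup\{\alpha\})$ with $c(s\cup\{\beta\})=c(s)$. The set
\[
C=\{\gamma<\omega_1:\ \beta(s,\alpha)<\gamma\mbox{ whenever }s\cup\{\alpha\}\subseteq[0,\gamma)\mbox{ and }|s|<n\}
\]
is a club.

Let $a=\{\gamma_1<\dots<\gamma_m\}\subseteq C$ with $m\geq n$. Put $\alpha_i=\gamma_{\lceil im/n\rceil}$ for $1\leq i\leq n$, and $a'=\{\alpha_1<\dots<\alpha_n\}$. If exactly $t$ elements of $a$ are $\leq\xi$, then
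\[
z_a(\xi)=1-\frac{t}{m},\qquad z_{a'}(\xi)=1-\frac{\lfloor tn/m\rfloor}{n}.
\]
Hence $\|z_a-z_{a'}\|\leq1/n$.

Define successively $\beta_i=\beta(\{\beta_1,\dots,\beta_{i-1}\},\alpha_i)$, and put $b=\{\beta_1,\dots,\beta_n\}$. Then $c(b)=k$, so $z_b\in P_k$. Since $a'\subseteq C$, we have
\[
\alpha_1<\beta_1<\alpha_2<\beta_2<\dots<\alpha_n<\beta_n .
\]
Therefore $z_b-z_{a'}=\frac1n\sum_i\chi_{[\alpha_i,\beta_i)}$ has norm $1/n$, and $\|z_a-z_b\|\leq2/n$.
\end{proof}

{\it Proof of Theorem} \ref{tB}. (i) For $\xi<\omega_1$, let $b_\xi$ be the isometric automorphism of $V$ which changes the sign of a function at the point $\xi$. Let $B$ be the Abelian group generated by all $b_\xi$. The subgroups $B_\alpha=\langle b_\xi:\xi\geq\alpha\rangle$, $\alpha<\omega_1$, form a base at the unit of a Hausdorff group topology on $B$. Each $v\in V$ has bounded support, so it is fixed by some $B_\alpha$. Since $B$ acts by isometries, the action $B\times V\to V$ is continuous. Thus
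\[
G_0=V\rtimes B,
\]
with the product topology, is a metabelian topological group of cardinality and weight $\aleph_1$. The net $(b_\xi)_{\xi<\omega_1}$ converges to the unit of $G_0$, while the net $v_\xi=-2\chi_{\{\xi\}}$ does not.

Let $f$ be a continuous homomorphism from $G_0$ to an $s$-group $\Lambda$. We shall show that $f(v_\xi)\to e$. The same then holds for homomorphisms to products of $s$-groups, which proves (i).

Let $N\leq1$ be a continuous seminorm on $\Lambda$. For $z\in V$ define a continuous seminorm on $\Lambda$ by $N_z(h)=N\big(f(z)^{-1}hf(z)\big)$. Then
\begin{equation} \label{eN}
|N_z(h)-N_{z'}(h)|\leq2N\big(f(z-z')\big)\qquad(z,z'\in V,\ h\in\Lambda).
\end{equation}
Put
\[
p(h)=\inf_{C,n}\ \sup_{z\in Z(C,n)}N_z(h).
\]
As an upper limit of seminorms along a filter, $p$ is a seminorm on $\Lambda$.

{\it Step} 1. {\it The seminorm $p$ is continuous.} Let $(h_j)_{j\in\omega}$ converge to $e$ in $\Lambda$, and let $\e>0$. Choose $n$ such that $N(f(v))\leq\e$ whenever $\|v\|\leq2/n$. The sets
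\[
P_k=\{z\in V:\ N_z(h_j)\leq\e\mbox{ for all }j\geq k\},\qquad k\in\omega,
\]
cover $V$. Take $k$ and $C$ from Lemma \ref{l51}. By (\ref{eN}), $N_z(h_j)\leq3\e$ for all $z\in Z(C,n)$ and $j\geq k$. So $p(h_j)\leq3\e$ for $j\geq k$. Thus $p$ is sequentially continuous, and it is continuous by (S1).

{\it Step} 2. {\it We have $N(f(v_\xi))\to0$.} Fix $\xi$. Every set $Z(C,n)$ contains an element $z=z_a$ with $\min a>\xi$. For it $z(\xi)=1$, and so the commutator $z^{-1}b_\xi zb_\xi^{-1}$ in $G_0$ equals $b_\xi(z)-z=v_\xi$. Hence $N(f(v_\xi))\leq N_z(f(b_\xi))+N(f(b_\xi))$. As $C$ and $n$ were arbitrary,
\[
N(f(v_\xi))\leq p(f(b_\xi))+N(f(b_\xi)).
\]
Since $f(b_\xi)\to e$, the right-hand side tends to $0$ by Step 1. This holds for every $N$, so $f(v_\xi)\to e$.

(ii) By the Main Theorem of \cite{U2}, every topological group embeds in a group of the same weight which has no proper non-trivial closed normal subgroups and no strictly coarser Hausdorff group topology. Let $G_1$ be such a group containing $G_0$. Every continuous homomorphism from $G_1$ to a Hausdorff group is either trivial or an embedding. If the target is an $s$-group, (i) excludes the second case.
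$\Box$ \bigskip

The last proof follows Kalton's argument \cite{Kal} that $C([0,\omega_1])$ has no uniform embedding into $\ell_\infty$. It applies here because the cube $[0,1]^{\omega_1}$ is separable.

\bigskip
{\it Proof of Theorem} \ref{tC}. Suppose that $v\mapsto h_v$ is an embedding of $V$ in $\HH([0,1]^\tau)$. Then there are $\e>0$ and a projection $\pi$ of $[0,1]^\tau$ onto finitely many coordinates such that the maps $u_v=\pi\circ h_v$ satisfy
\begin{equation} \label{eU}
\|u_v-u_0\|_\infty\leq3\e\ \Longrightarrow\ \|v\|<1.
\end{equation}
Since $h_{v'}$ is a bijection, $\|u_v-u_{v'}\|_\infty=\|u_{v-v'}-u_0\|_\infty$. Choose $n$ such that this number is at most $\e$ whenever $\|v-v'\|\leq2/n$.

Each $u_v$ depends on countably many coordinates. So all these maps factor through one subproduct of at most $\aleph_1$ factors, which is separable. Hence there is a countable set $D\subseteq[0,1]^\tau$ such that
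\[
\|u_v-u_{v'}\|_\infty=\sup_{x\in D}|u_v(x)-u_{v'}(x)|\qquad(v,v'\in V).
\]
For $x\in D$, cover $V$ by finitely many sets on each of which the map $v\mapsto u_v(x)$ has oscillation at most $\e$. By Lemma \ref{l51} and the choice of $n$, there is a club $C_x$ such that this map has oscillation at most $3\e$ on $Z(C_x,n)$.

Put $C=\bigcap_{x\in D}C_x$. By (\ref{eU}), $\|z-z'\|<1$ for all $z,z'\in Z(C,n)$. On the other hand, take $n$-element sets $a,a'\subseteq C$ with $\max a<\min a'$. At the point $\max a$ the function $z_a$ equals $0$ and $z_{a'}$ equals $1$, a contradiction.
$\Box$

\section{Open questions}

By Theorems \ref{tA} and \ref{tF}, an Abelian or free topological group embeds in an $s$-group exactly when it is $g$-stable. Theorem \ref{tB} shows that there is a further obstruction in general. We do not have a criterion which covers all groups.

\begin{problem}
Find an internal description of the subgroups of $s$-groups.
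\end{problem}

The group $G_0$ of Section \ref{s5} is metabelian but not nilpotent.

\begin{problem}
Does every nilpotent $g$-stable group embed in an $s$-group?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Arh} A.~V.~Arhangel'skii, Classes of topological groups, Russian Math. Surveys 36:3 (1981), 151--174.

\bibitem{BG} R.~G.~Bartle, L.~M.~Graves, Mappings between function spaces, Trans. Amer. Math. Soc. 72 (1952), 400--413.

\bibitem{Dug} J.~Dugundji, An extension of Tietze's theorem, Pacific J. Math. 1 (1951), 353--367.

\bibitem{Gab} S.~S.~Gabriyelyan, Topologies on groups determined by sets of convergent sequences, arXiv:1101.2754.

\bibitem{Kal} N.~J.~Kalton, Lipschitz and uniform embeddings into $\ell_\infty$, Fund. Math. 212 (2011), 53--69.

\bibitem{Kle} V.~L.~Klee, Some topological properties of convex sets, Trans. Amer. Math. Soc. 78 (1955), 30--45.

\bibitem{Maz} S.~Mazur, On continuous mappings on Cartesian products, Fund. Math. 39 (1952), 229--238.

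\bibitem{vM} J.~van Mill, A universal $P$-group of weight $\aleph$, arXiv:2510.15855.

\bibitem{MNPS} S.~Morris, P.~Nickolas, V.~Pestov, S.~Svetlichny, manuscript, quoted from \cite{U3}.

\bibitem{Nob} N.~Noble, The continuity of functions on Cartesian products, Trans. Amer. Math. Soc. 149 (1970), 187--198.

\bibitem{PHK} J.~Pelant, P.~Holick\'y, O.~F.~K.~Kalenda, $C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$, Fund. Math. 192 (2006), 245--254.

\bibitem{Pes} V.~Pestov, Topological groups: where to from here?, arXiv:math/9910144.

\bibitem{Sip} O.~V.~Sipacheva, Free topological groups of spaces and their subspaces, Topology Appl. 101 (2000), 181--212.

\bibitem{Tel} S.~Teleman, Sur la repr\'esentation lin\'eaire des groupes topologiques, Ann. Sci. \'Ecole Norm. Sup. 74 (1957), 319--339.

\bibitem{U1} V.~V.~Uspenskij, A universal topological group with a countable base, Funct. Anal. Appl. 20 (1986), 160--161.

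\bibitem{U2} V.~V.~Uspenskij, On subgroups of minimal topological groups, Topology Appl. 155 (2008), 1580--1606; arXiv:math/0004119.

\bibitem{U3} V.~V.~Uspenskij, Real-valued measurable cardinals and sequentially continuous homomorphisms, arXiv:2108.09839.

\end{thebibliography}

\end{document}
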